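\documentclass[a4paper,10pt]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{definition}\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\mathsf{k}}

\begin{document}
\title[Uniqueness for the heat equation with stable noise]{Weak and Pathwise Uniqueness for the Stochastic Heat Equation Driven by a Multiplicative Stable Noise}
\author{Claude}
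\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-negative solutions of
\begin{equation}\label{eq:star}
\frac{\partial Y_t(x)}{\partial t}=\frac12\Delta Y_t(x)+Y_{t-}(x)^\beta\dot L^\alpha_{x,t},\qquad t\ge0,\ x\in\R^d,\tag{$\star$}
\end{equation}
started from a finite measure, where $L^\alpha$ is a spectrally positive $\alpha$-stable white noise. Mytnik constructed weak solutions for $1<\alpha<2\wedge(1+\frac2d)$ and $0<\alpha\beta<1+\frac2d$. Within this range we prove pathwise uniqueness when $\alpha\beta\ge\frac{d+2}2(\alpha-1)$, and weak uniqueness when $\alpha\beta\ge\min\{1,\frac{d+2}2(\alpha-1)\}$. Both results hold in every dimension and include superlinear coefficients.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns uniqueness of non-negative solutions to the equation
\begin{equation}\label{eq:spde}
\frac{\partial Y_t(x)}{\partial t}=\frac12\Delta Y_t(x)+Y_{t-}(x)^\beta\dot L^\alpha_{x,t},\qquad t\ge0,\ x\in\R^d,
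\end{equation}
in which $L^\alpha$ is a stable white noise of index $\alpha\in(1,2)$ whose jumps are all positive. For $\alpha\beta=1$ the solution is the density of super-Brownian motion with $\alpha$-stable branching. Other values of $\beta$ correspond to a branching rate that depends on the local density.

The Gaussian counterpart of \eqref{eq:spde}, in $d=1$, has been studied extensively. Mytnik \cite{myt98} obtained weak uniqueness for $\frac12<\beta<1$. Pathwise uniqueness was proved for $\beta>\frac34$ by Mytnik and Perkins \cite{mp11}, and recently for $\beta=\frac34$ by Li, Xiong and Yang \cite{lxy1}. It fails for signed solutions when $\beta<\frac34$ \cite{mmp14}, and by the preprint \cite{sbm26} it fails for non-negative solutions when $\beta=\frac12$. Weak uniqueness for further classes of coefficients is shown in \cite{han,lxy2}.

Much less is known for stable noise. Mytnik \cite[Theorem 1.5]{myt02} constructed weak solutions of \eqref{eq:spde} whenever
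\begin{equation}\label{eq:range}
1<\alpha<2\wedge\Big(1+\frac2d\Big),\qquad 0<\alpha\beta<1+\frac2d .
\end{equation}
He proved weak uniqueness for $\alpha\beta=1$ and asked about the remaining cases \cite[Remarks 1.7 and 5.9]{myt02}. There are two partial answers, both for $d=1$ and $\beta<1$. Maitra \cite{maitra} proved weak uniqueness for $\frac1\alpha<\beta<1$. Yang and Zhou \cite{yz17} proved pathwise uniqueness for
\begin{equation}\label{eq:yz}
\frac{2(\alpha-1)}{(2-\alpha)^2}<\beta<\frac1\alpha+\frac{\alpha-1}2,
\end{equation}
with an extra integrability assumption when $\alpha\beta>1$. Their condition forces $\alpha<3-\sqrt3$. For Lipschitz coefficients, and in particular $\beta=1$, see \cite{slb98,chong17,bcl23}. We know of no uniqueness result for $\beta>1$, and of none for $d\ge2$ unless $\beta\in\{\frac1\alpha,1\}$.

Theorem \ref{thm:main} below treats all dimensions and all $\beta$ above an explicit threshold, up to the upper end of \eqref{eq:range}. For $d=1$ it compares with the earlier results as follows.
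\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
& \cite{myt02,maitra,yz17} & Theorem \ref{thm:main}\\\hline
weak uniqueness & $1\le\alpha\beta<\alpha$, or \eqref{eq:yz} & $\min\{1,\frac32(\alpha-1)\}\le\alpha\beta<3$\\
pathwise uniqueness & \eqref{eq:yz} & $\frac32(\alpha-1)\le\alpha\beta<3$\\
pathwise uniqueness, $\alpha\beta=1$ & $\alpha<\sqrt5-1$ & $\alpha\le\frac53$
\end{tabular}
\end{center}
Since $4\alpha>3(2-\alpha)^2$, each range in the last column strictly contains the one beside it.

\subsection{Model and Main Result}

Let $M_F$ be the space of finite measures on $\R^d$ with the weak topology, and let $\mc S$ be the Schwartz space. We write $\la\mu,\phi\ra=\int\phi\,d\mu$ and identify a function $f$ with $f(x)\,dx$. The $L^r$ norm, in space or in space-time according to the argument, is $\|\cdot\|_r$. We assume \eqref{eq:range} throughout and put
\begin{equation}\label{eq:exponents}
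p=\alpha\beta,\qquad \theta=\frac{d(\alpha-1)}2,\qquad \kappa=\frac{d+2}\alpha-d=\frac{2(1-\theta)}\alpha,\qquad
\beta_*=1-\frac\kappa2=\frac{(d+2)(\alpha-1)}{2\alpha}.
\end{equation}
Then $\theta<1$, $\kappa>0$ and $0<\beta_*<1$.

Let $(\Omega,\mc F,(\mc F_t),\pr)$ satisfy the usual conditions. Let $N$ be an $(\mc F_t)$-Poisson random measure on $(0,\infty)\times\R^d\times(0,\infty)$ with intensity $ds\,dx\,m_0(dz)$, where
\[
m_0(dz)=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}z^{-1-\alpha}\,dz .
\]
The stable noise is $L(ds,dx)=L^\alpha(ds,dx)=\int_0^\infty z\,\tilde N(ds,dx,dz)$, with $\tilde N$ the compensated measure. The integral $\iint H\,dL$ is defined for every predictable $H$ with $\|H\|_\alpha<\infty$ a.s.

\begin{defn}\label{def:sol}
An adapted c\`adl\`ag $M_F$-valued process $Y$ is a \emph{solution} of \eqref{eq:spde} if there is a predictable field $Y(t,x)\ge0$ with the following properties.
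\begin{itemize}
\item[(i)] Almost surely, $Y_t(dx)\,dt=Y(t,x)\,dx\,dt$.
\item[(ii)] Almost surely, $\int_0^T\!\int Y(t,x)^p\,dx\,dt<\infty$ for all $T$.
\item[(iii)] For each $\phi\in\mc S$, almost surely for all $t\ge0$,
\begin{equation}\label{eq:weak}
\la Y_t,\phi\ra=\la Y_0,\phi\ra+\int_0^t\la Y_s,\tfrac12\Delta\phi\ra\,ds+\int_0^t\!\!\int\phi(x)Y(s,x)^\beta\,L(ds,dx).
\end{equation}
\end{itemize}
\end{defn}

Condition (ii) says that the noise term makes sense for $\phi\equiv1$. It holds for the solutions built in \cite{myt02} and is also used in \cite{maitra}; see \cite[Section 1.1]{hughes} for a discussion of the definition. \emph{Weak uniqueness} means that solutions with the same initial measure have the same finite dimensional distributions. \emph{Pathwise uniqueness} means that two solutions with the same filtration, noise and initial measure are indistinguishable.

\begin{thm}\label{thm:main}
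Let $d\ge1$, let $\alpha,\beta$ satisfy \eqref{eq:range}, and let $Y_0\in M_F$.
\begin{itemize}
\item[(a)] If $\beta\ge\beta_*$, then pathwise uniqueness holds for \eqref{eq:spde}, and the equation has a strong solution.
\item[(b)] If $\beta\ge\min\{\beta_*,\frac1\alpha\}$, then weak uniqueness holds for \eqref{eq:spde}.
\end{itemize}
\end{thm}

In particular, the density equation of super-Brownian motion with $\alpha$-stable branching is pathwise unique in $\R^d$ for $\alpha\le1+\frac2{d+2}$.

\begin{rem}
Formally setting $d=1$ and $\alpha=2$ gives $\beta_*=\frac34$, the Gaussian threshold. Setting $d=0$ gives $\beta_*=1-\frac1\alpha$, the exponent of Li and Mytnik \cite{lm11} for SDEs with one-sided stable noise. We do not prove that $\beta_*$ is optimal. Weak uniqueness for $\beta<\min\{\beta_*,\frac1\alpha\}$ and pathwise uniqueness for $\beta<\beta_*$ are left open.
\end{rem}

\subsection{Proof Strategy}

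There are three regimes.

For $\beta_*\le\beta\le1$, let $D$ be the difference of two solutions. We write the difference of the noise coefficients as $aD+F$, where $a\ge0$ is bounded and $F$ lives on $\{0<|D|\le\eta\}$. The linear equation with multiplier $a$ satisfies an $L^1$ bound that does not depend on the size of $a$, so only the effect of $F$ has to be estimated. For Gaussian noise this is the linear comparison method of Li, Xiong and Yang \cite{lxy1}, and $L^1$ stability for Lipschitz coefficients appears earlier in \cite{fp11}. We absorb $F$ by a damping term, a device familiar from generalized couplings \cite{ks20}.

The Gaussian argument relies on second moments. Here the noise has no moment of order $\alpha$, and its integrals are controlled only by $L^\alpha$ norms, so a pointwise Gr\"onwall argument does not close. Our main tool is a norm in which we first take an $L^q$ average over a parabolic cell, with $q>\alpha$, and then the \emph{first} moment. On cells of side $\ell$ the damped stochastic convolution has norm $O(\ell^\kappa)$, and no jumps need to be removed.

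For $\beta>1$, the inequality behind this estimate makes the equation a local contraction in space-time $L^p$. This works up to $p<1+\frac2d$, which is exactly the condition for the heat kernel to lie in $L^p$.

For $\frac1\alpha\le\beta<1$ we use the approximate duality of Mytnik \cite{myt98,myt02}, as Maitra \cite{maitra} did in one dimension. We replace the point masses in the dual process by bounded functions, chosen so that the mean of the dual is still dominated by the heat flow. Combined with a short-time moment estimate, this handles every dimension and every initial measure.

\medskip
\textbf{Layout of the paper.} Section \ref{sec:prelim} gives the basic inequality for stable integrals, the mild form and the dual process. Section \ref{sec:moments} contains the moment estimates. In Section \ref{sec:overview} we state four propositions and deduce Theorem \ref{thm:main} from them. They are proved in Section \ref{sec:proofs}, and two auxiliary lemmas are proved in the appendices. The letter $C$ denotes a constant that may change between lines and may depend on $d,\alpha,\beta$, the time horizon $T$ and fixed auxiliary exponents.

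\section{Preliminaries}\label{sec:prelim}

Fix $T>0$. Random fields are defined on $(0,T]\times\R^d$, extended by zero, and identified when they agree $\pr\otimes dt\otimes dx$-a.e. Let $G_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, with $G_t=0$ for $t\le0$, and let $P_t$ be the heat semigroup. Note that $G\in L^q((0,T]\times\R^d)$ for $1\le q<1+\frac2d$. For an interval $J\subset(0,\infty)$ let $L_J(ds,dy)=\int_Jz\,\tilde N(ds,dy,dz)$.

The following lemma is proved in Appendix \ref{app:stable}. Its scalar case is classical; see \cite{gm83,balan14}.

\begin{lem}\label{lem:stable}
Let $q>\alpha$, let $(E,\nu)$ be a $\sigma$-finite measure space, and let $K(s,y;e)$ be a deterministic measurable kernel with $\|K(s,y;\cdot)\|_{L^q(\nu)}\le\Lambda$ for all $(s,y)$. Let $H$ be predictable with $\|H\|_\alpha<\infty$ a.s. Then $X(e)=\iint K(s,y;e)H(s,y)\,L_J(ds,dy)$ is defined for $\nu$-a.e.\ $e$, and the following hold with constants depending only on $\alpha,q,r$.
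\begin{itemize}
\item[(a)] $\E\|X\|_{L^q(\nu)}^r\le C\Lambda^r\,\E\|H\|_\alpha^r$ for $1\le r<\alpha$.
\item[(b)] If $q\le2$ and $J=(0,\eps]$, then $\E\|X\|_{L^q(\nu)}\le C\Lambda\,\eps^{1-\alpha/q}\,\E\|H\|_q$.
\end{itemize}
\end{lem}

Write $\E_0=\E[\,\cdot\mid\mc F_0]$. Taking $E$ to be a point and multiplying $H$ by indicators of events in $\mc F_0$ gives
\begin{equation}\label{eq:scalar}
\E_0\Big|\iint H\,dL\Big|^r\le C\big(\E_0\|H\|_\alpha^\alpha\big)^{r/\alpha},\qquad1\le r<\alpha .
\end{equation}
By localization and approximation with simple integrands, the lemma also yields the two stochastic Fubini rules that we need. First, a bounded linear map on $L^q(\nu)$ may be applied under the integral defining $X$. Second, $\int\nu(de)$ commutes with $\iint H_e\,dL$ when $\int(\E\|H_e\|_\alpha^\alpha)^{1/\alpha}\nu(de)<\infty$.

For $\lambda\ge0$ define
\[
S^\lambda_JH(t,x)=\int_0^t\!\!\int e^{-\lambda(t-s)}G_{t-s}(x-y)H(s,y)\,L_J(ds,dy),\qquad
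I^\lambda f(t,x)=\int_0^te^{-\lambda(t-s)}P_{t-s}f_s(x)\,ds .
\]
We omit $J$ when $J=(0,\infty)$ and $\lambda$ when $\lambda=0$. These fields are adapted and locally integrable. We always use predictable representatives, obtained as a.e.\ limits of averages over $(t-\frac1n,t)\times\{y:|y-x|<\frac1n\}$. The semigroup property and Fubini's theorem give
\begin{equation}\label{eq:resolvent}
S_J=S_J^\lambda+\lambda IS_J^\lambda=S_J^\lambda+\lambda I^\lambda S_J,\qquad I=I^\lambda+\lambda I^\lambda I .
\end{equation}

\begin{prop}\label{prop:mild}
Let $Y$ be a solution. For each $t>0$ and $\phi\in\mc S$, almost surely,
\begin{equation}\label{eq:green}
\la Y_t,\phi\ra=\la Y_0,P_t\phi\ra+\int_0^t\!\!\int P_{t-s}\phi(y)\,Y(s,y)^\beta\,L(ds,dy).
\end{equation}
Moreover $Y(t,x)=P_tY_0(x)+S(Y^\beta)(t,x)$ a.e.
\end{prop}

\begin{proof}
Integration by parts extends \eqref{eq:weak} to test functions $f(s)\phi(x)$ with $f\in C^1$, with $\frac12\Delta$ replaced by $\partial_s+\frac12\Delta$. Finite sums of such functions are dense in $C^1([0,t];\mc S)$. Every term is continuous in probability on this space, because $\sup_{s\le t}\la Y_s,1\ra$ and $\|Y^\beta\|_\alpha$ are finite a.s. So the extended identity holds on the whole space. The test function $P_{t-s}\phi$ gives \eqref{eq:green}. The test function $\int_s^Tf(t)P_{t-s}\phi\,dt$ and the first Fubini rule show that $Y$ and $P_tY_0+S(Y^\beta)$ have a.s.\ the same integral against $f(t)\phi(x)$. A countable family of such products gives the last claim.
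\end{proof}

We now construct the dual process, which is needed only when $1\le p<\alpha$. Fix $\delta,\eps\in(0,1)$. If $p>1$, let
\[
\pi(dz)=\frac{p(p-1)}{\Gamma(2-p)}z^{-1-p}\ind_{\{z>\delta\}}\,dz,\qquad b=\int z\,\pi(dz).
\]
If $p=1$, let $\pi=0$ and $b=1$. Put $g(y)=by+\int(e^{-zy}-1)\pi(dz)$. For $p>1$, setting $\delta=0$ in $\int(e^{-zy}-1+zy)\pi(dz)$ gives $y^p$. Hence in both cases, for $y\ge0$ and $p<r<2$,
\begin{equation}\label{eq:g}
0\le g'(y)\le b,\qquad0\le y^p-g(y)\le C\delta^{r-p}y^r .
\end{equation}
Let $\mc C$ be the cone of non-negative functions in $L^1\cap L^\infty(\R^d)$. For $\phi\in\mc C$, let $V_t\phi$ be the unique bounded non-negative solution of
\begin{equation}\label{eq:V}
V_t\phi=P_t\phi-b\int_0^tP_{t-s}\big((V_s\phi)^\alpha\big)\,ds .
\end{equation}
Then $V$ is a semigroup on $\mc C$ and $V_t\phi\le P_t\phi$. Partition $\R^d$ into cubes $B$ of diameter $\eps$. Whenever $\int_B\phi^\alpha>0$, define the probability density
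\[
h_B(\phi)=\phi^\alpha\ind_B\Big/\int_B\phi^\alpha .
\]

Let $(T_i,z_i)$ be the jump times and sizes of a compound Poisson process with L\'evy measure $\pi$. Start from $Z_0=\psi\in\mc C$ and put $A_t=\int_0^t\|Z_s\|_\alpha^\alpha\,ds$. The process $Z$ follows the flow $V$, except at the times $t$ when $A_t$ reaches some $T_i$. At such a time we choose a cube $B$ with probability proportional to $\int_BZ_{t-}^\alpha$ and set
\[
Z_t=Z_{t-}+z_i\,h_B(Z_{t-}).
\]
Thus $Z$ is a piecewise deterministic Markov process in $\mc C$, and its marked jumps $(s,B,z)$ have compensator $(\int_BZ_{s-}^\alpha)\,\pi(dz)\,ds$.

\begin{lem}\label{lem:dual}
The process $Z$ has finitely many jumps a.s., and $\E Z_t\le P_t\psi$ a.e. For all $k,y>0$,
\begin{equation}\label{eq:clock}
\pr(A_\infty\ge k)\le\frac{y\,\|\psi\|_1}{1-e^{-kg(y)}} .
\end{equation}
\end{lem}

\begin{proof}
Let $\xi(v)=\sum_{T_i\le v}z_i-bv$. By \eqref{eq:V}, $\|Z_t\|_1=\|\psi\|_1+\xi(A_t)$ for as long as $Z$ is defined. Since $A$ is continuous, it follows that $A_t\le\zeta:=\inf\{v:\xi(v)<-\|\psi\|_1\}$. The martingale $e^{-y\xi(v)-g(y)v}$ is bounded up to time $\zeta$, and $\xi$ has no negative jumps. Therefore
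\[
\E\big[e^{-g(y)\zeta};\zeta<\infty\big]=e^{-y\|\psi\|_1}.
\]
Letting $y\downarrow0$ shows that $\zeta<\infty$ a.s., so only finitely many $T_i$ are used. Markov's inequality for $1-e^{-g(y)\zeta}$ gives \eqref{eq:clock}.

For $f\in\mc C$, the process $s\mapsto\la Z_s,P_{t-s}f\ra$ has drift $-b\la Z_s^\alpha,P_{t-s}f\ra$ between jumps. Its jumps are compensated at rate
\[
\int z\,\pi(dz)\sum_B\Big(\int_BZ_{s-}^\alpha\Big)\la h_B(Z_{s-}),P_{t-s}f\ra\le b\la Z_{s-}^\alpha,P_{t-s}f\ra .
\]
It is thus a non-negative local supermartingale, and $\E\la Z_t,f\ra\le\la P_t\psi,f\ra$.
\end{proof}

\section{Moment Estimates and Martingale Problem}\label{sec:moments}

We begin with the estimates used for pathwise uniqueness. Fix $q\in(\alpha,2\wedge(1+\frac2d))$ and let $w(x)=(1+|x|)^{-d-1}$. Put
\[
[f]=\E\int_0^T\!\!\int|f(t,x)|\,w(x)\,dx\,dt .
\]
Since $P_tw\le Cw$ for $t\le T$, we have $[If]\le C[f]$. For $0<\ell\le1$ consider the cells
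\[
Q=Q_{j,n}=(j\ell^2,(j+1)\ell^2]\times\big(\ell n+[0,\ell)^d\big),\qquad0\le j<T\ell^{-2},\quad n\in\mathbb Z^d,
\]
with weights $w_Q=w(\ell n)$, and define
\begin{equation}\label{eq:norm}
\|f\|_{\ell,r}=\sum_Qw_Q\,|Q|\;\E\Big[\Big(\frac1{|Q|}\int_Q|f|^r\Big)^{1/r}\Big].
\end{equation}
This norm increases with $r$. We have $\sum_Qw_Q|Q|\le C$ and $C^{-1}[f]\le\|f\|_{\ell,1}\le C[f]$, uniformly in $\ell$. By Jensen's inequality, for any measurable set $U\subset\Omega\times(0,T]\times\R^d$,
\begin{equation}\label{eq:indicator}
\|\ind_U\|_{\ell,\alpha}\le C\,[\ind_U]^{1/\alpha}.
\end{equation}
Let $\mc X_\ell$ be the Banach space of predictable fields with $\|f\|_{\ell,q}<\infty$. If $\|H\|_{\ell,\alpha}<\infty$, we interpret $S_J^\lambda H$ as $\sum_QS_J^\lambda(H\ind_Q)$. The next proof shows that this series converges in $\mc X_\ell$. When $\E\|H\|_\alpha<\infty$ we have $\|H\|_{\ell,\alpha}<\infty$, and the sum is the usual integral by Lemma \ref{lem:stable}.

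\begin{prop}\label{prop:cell}
There is a constant $C_0=C_0(d,\alpha,q)$ such that, for $0<\ell\le1$, $\lambda=\ell^{-2}$ and every $J$,
\begin{align}
\|S_J^\lambda H\|_{\ell,q}&\le C_0\,\ell^\kappa\,\|H\|_{\ell,\alpha},\label{eq:cell1}\\
\|I^\lambda f\|_{\ell,q}&\le C_0\,\ell^2\,\|f\|_{\ell,1},\label{eq:cell2}\\
\|S_{(0,\eps]}^\lambda H\|_{\ell,q}&\le C_0\,\ell^{\frac{d+2}q-d}\,\eps^{1-\frac\alpha q}\,\|H\|_{\ell,q}.\label{eq:cell3}
\end{align}
\end{prop}

\begin{proof}
Let $c(j,n)$ be the $L^q$ norm of $e^{-t}G_t(x)$ on $(j-1,j+1)\times(n+(-1,1)^d)$. Since $q<1+\frac2d$,
\begin{equation}\label{eq:csum}
\sum_{j,n}c(j,n)(1+|n|)^{d+1}<\infty .
\end{equation}
Let $Q=Q_{j,n}$, $Q'=Q_{j',n'}$ and $(s,y)\in Q'$. By parabolic scaling, the kernel $e^{-\lambda(t-s)}G_{t-s}(x-y)$ has norm at most $\ell^{-d}c(j-j',n-n')$ in $L^q(Q,dt\,dx/|Q|)$. Lemma \ref{lem:stable}(a) with $r=1$ gives
\[
\E\Big[\Big(\frac1{|Q|}\int_Q|S_J^\lambda(H\ind_{Q'})|^q\Big)^{1/q}\Big]\le C\,\ell^{\frac{d+2}\alpha-d}\,c(j-j',n-n')\;\E\Big[\Big(\frac1{|Q'|}\int_{Q'}|H|^\alpha\Big)^{1/\alpha}\Big].
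\]
Multiply by $w_Q|Q|\le(1+|n-n'|)^{d+1}w_{Q'}|Q'|$ and sum over $Q$ and $Q'$, using \eqref{eq:csum}. This proves \eqref{eq:cell1}. The same summation gives \eqref{eq:cell2} from Minkowski's inequality, and \eqref{eq:cell3} from Lemma \ref{lem:stable}(b).
\end{proof}

For any $\mu\ge0$ we have $S_J^\mu H=e^{(\lambda-\mu)t}S_J^\lambda(e^{-(\lambda-\mu)s}H)$, and similarly for $I^\mu$. Hence Proposition \ref{prop:cell} holds for $S^\mu_J$ and $I^\mu$ with constants depending also on $\ell,\mu,T$. By continuity, \eqref{eq:resolvent} extends to all fields for which the right-hand norms are finite.

In the rest of this section $1\le p<\alpha$. We allow $Y_0$ to be $\mc F_0$-measurable, with $\la Y_0,1\ra\le M$ for a constant $M$ on which $C$ may depend. Bounds similar to the next one appear in \cite{yz17,maitra} for $d=1$ and in \cite{hughes} for general $d$. We need the behaviour as $t\downarrow0$ given by \eqref{eq:mom}.

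\begin{prop}\label{prop:moment}
For every $(t,x)\in(0,T]\times\R^d$, the variable $\bar Y_t(x)=P_tY_0(x)+S(Y^\beta)(t,x)$ is well defined. For each $t$, we have $Y_t(dx)=\bar Y_t(x)\,dx$ a.s., and \eqref{eq:green} holds for all $\phi\in\mc C$. For $1\le r<\alpha$,
\begin{equation}\label{eq:mom}
\big(\E_0|\bar Y_t(x)-P_tY_0(x)|^r\big)^{1/r}\le Ct^{\kappa/2}\big(1+P_{pt}Y_0(x)\big).
\end{equation}
There is also $\chi>0$ such that, for $0<t_0\le t\le T$ and $|x-x'|\le1$,
\begin{equation}\label{eq:incr}
\E\bar Y_t(x)^r\le C_{t_0},\qquad\E|\bar Y_t(x)-\bar Y_t(x')|\le C_{t_0}|x-x'|^\chi .
\end{equation}
\end{prop}

\begin{proof}
Let $\kk(t,x)=t^{-\theta}G_t(x)$, so that $G^\alpha\le C\kk$. Write $*$ for space-time convolution and put $f(t,x)=1+(P_tY_0(x))^p$.

We first bound $\kk*f$. With $\theta'=d(p-1)/2\le\theta$, we have $G_s^p\le Cs^{-\theta'}G_s$ and $G_t^{1/p}=Ct^{\theta'/p}G_{pt}$. Minkowski's inequality gives, for $s<t$,
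\[
\big[P_{t-s}\big((P_sY_0)^p\big)(x)\big]^{1/p}\le\int\big[P_{t-s}(G_s^p)(x-y)\big]^{1/p}\,Y_0(dy)\le C(t/s)^{\theta'/p}P_{pt}Y_0(x).
\]
Integrating the $p$-th power against $(t-s)^{-\theta}ds$ yields
\begin{equation}\label{eq:kf}
\kk*f(t,x)\le Ct^{1-\theta}\big(1+P_{pt}Y_0(x)\big)^p .
\end{equation}

Let $\tau_k=\inf\{t:\int_0^t\!\int Y^p\ge k\}$ and $m_k(t,x)=\E_0[Y(t,x)^p\ind_{\{t\le\tau_k\}}]$, which is integrable in $(t,x)$. Proposition \ref{prop:mild} and \eqref{eq:scalar} with $r=p$ give, a.e.,
\[
m_k\le C(P_tY_0)^p+C(\kk*m_k)^{p/\alpha}\le Cf+C\,\kk*m_k .
\]
Apply Lemma \ref{lem:gronwall} and let $k\to\infty$. For $m=\E_0[Y^p]$ we obtain $\kk*m\le C\,\kk*f$. Using \eqref{eq:kf} and $P_tY_0\le CP_{pt}Y_0\le Ct^{-d/2}$, we also obtain
\begin{equation}\label{eq:m}
m(t,x)\le C\big(1+P_{pt}Y_0(x)\big)^p\le C\big(1+t^{-\theta}P_{pt}Y_0(x)\big)\quad\text{a.e.}
\end{equation}
The bound on $\kk*m$ shows that $\bar Y_t(x)$ is always defined. With \eqref{eq:scalar}, \eqref{eq:kf} and $p/\alpha<1$ it gives \eqref{eq:mom}, and hence the first bound in \eqref{eq:incr}.

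The same bound allows the second Fubini rule, which shows that $\int\phi\bar Y_t$ equals the right side of \eqref{eq:green} for every $\phi\in L^1\cap L^\infty$. Comparing with \eqref{eq:green} for countably many $\phi\in\mc S$ identifies $\bar Y_t$ as the density of $Y_t$.

Finally choose $\chi\in(0,1-\frac1\alpha]$ with $\theta+\frac{\alpha\chi}2<1$. Since $|G_v(x)-G_v(x')|\le Cv^{-d/2}(1\wedge|x-x'|v^{-1/2})$,
\[
|G_v(x)-G_v(x')|^\alpha\le C|x-x'|^{\alpha\chi}\,v^{-\theta-\alpha\chi/2}\big(G_v(x)+G_v(x')\big).
\]
For $t\ge t_0$, \eqref{eq:m} gives $P_{t-s}m(s,\cdot)\le C_{t_0}s^{-\theta}$ for a.e.\ $s<t$. By \eqref{eq:scalar}, the increment of $S(Y^\beta)(t,\cdot)$ between $x$ and $x'$ has first absolute moment at most
\[
C_{t_0}|x-x'|^\chi\Big(\int_0^t(t-s)^{-\theta-\alpha\chi/2}s^{-\theta}\,ds\Big)^{1/\alpha}\le C_{t_0}|x-x'|^\chi .
\]
The function $P_tY_0$ is Lipschitz, uniformly for $t\ge t_0$. This proves \eqref{eq:incr}.
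\end{proof}

We now write $Y_t(x)$ for $\bar Y_t(x)$, and put $u(t,\phi)=\E e^{-\la Y_t,\phi\ra}$ for $t>0$ and $\phi\in\mc C$.

\begin{prop}\label{prop:mart}
For $\phi\in\mc C$ and $0<s<t\le T$,
\[
u(s,V_{t-s}\phi)-u(t,\phi)=\int_s^t\E\Big[e^{-\la Y_v,V_{t-v}\phi\ra}\big\la bY_v-Y_v^p,(V_{t-v}\phi)^\alpha\big\ra\Big]\,dv .
\]
\end{prop}

\begin{proof}
Let $\phi_v=V_{t-v}\phi$. By \eqref{eq:V},
\[
\phi_{v'}=P_{v-v'}\phi_v-b\int_{v'}^vP_{v''-v'}(\phi_{v''}^\alpha)\,dv'',\qquad v'\le v\le t .
\]
Apply \eqref{eq:green} at time $v$ to $\phi_v$, and at each time $v''\le v$ to $\phi_{v''}^\alpha$. The second Fubini rule is available by \eqref{eq:m}, since these functions are bounded in $L^1\cap L^\infty$. We get, a.s.\ for each $v\le t$,
\[
\la Y_v,\phi_v\ra=\la Y_0,\phi_0\ra+b\int_0^v\la Y_{v'},\phi_{v'}^\alpha\ra\,dv'+\int_0^v\!\!\int\phi_{v'}(y)Y(v',y)^\beta\,L(dv',dy).
\]
The right side is a non-negative c\`adl\`ag semimartingale. Recall that $\int(e^{-zy}-1+zy)\,m_0(dz)=y^\alpha$. By It\^o's formula, the exponential of minus this semimartingale is a local martingale plus the drift
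\[
\int e^{-\la Y_v,\phi_v\ra}\la Y_v^p-bY_v,\phi_v^\alpha\ra\,dv .
\]
The exponential is bounded, and the drift has integrable variation by \eqref{eq:m}. So the local martingale is a martingale, and we may take expectations.
\end{proof}

\section{Overview of the Proof of Theorem \ref{thm:main}}\label{sec:overview}

The first proposition is the $L^1$ bound for the linear equation. It is the only place where the pathwise argument uses that the jumps are positive.

\begin{prop}\label{prop:linear}
Let $a$ be predictable with $0\le a\le\bar a$, and let $\ell\in(0,1]$ satisfy $C_0\bar a\ell^\kappa\le\frac12$. Suppose that $f$ is predictable with $[f]<\infty$, and that $R\in\mc X_\ell$ solves $R=If+S(aR)$. Then $[R]\le C[f]$, where $C$ depends only on $d$ and $T$.
\end{prop}

It leads to the following criterion, which involves neither the power form of the coefficient nor the sign of the solutions. It therefore applies equally to every non-decreasing coefficient that is H\"older continuous of order $\gamma\in[\beta_*,1]$.

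\begin{prop}\label{prop:holder}
Let $H$ be predictable with $\|H\|_\alpha<\infty$ a.s., and let $D=SH$. Suppose that, for some constant $c_1>0$,
\[
HD\ge0\quad\text{and}\quad|H|\le c_1\big(|D|^{\beta_*}+|D|\big)\qquad\text{a.e.}
\]
Then $D=0$ a.e.
\end{prop}

The next proposition covers superlinear coefficients.

\begin{prop}\label{prop:super}
Let $\beta>1$. If $Y$ and $Y'$ are solutions with the same filtration, noise and initial measure, then $Y(t,x)=Y'(t,x)$ a.e.
\end{prop}

The last one is the approximate duality relation.

\begin{prop}\label{prop:duality}
Let $1\le p<\alpha$, $\psi\in\mc C$ and $T,M>0$. There are random functions $\Psi_n\in\mc C$ such that, for every solution $Y$ whose possibly random initial measure has mass at most $M$,
\[
\E e^{-\la Y_T,\psi\ra}=\lim_{n\to\infty}\E e^{-\la Y_0,\Psi_n\ra}.
\]
Here $\Psi_n$ is independent of $Y_0$, and its law does not depend on the solution.
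\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $Y,Y'$ be solutions with the same filtration, noise and initial measure. If $\beta_*\le\beta\le1$, put $D=Y-Y'$ and $H=Y^\beta-(Y')^\beta$. Proposition \ref{prop:mild} gives $D=SH$. Also $HD\ge0$ and
\[
|H|\le|D|^\beta\le|D|^{\beta_*}+|D| .
\]
Hence $D=0$ a.e.\ by Proposition \ref{prop:holder}. If $\beta>1$, the same conclusion is Proposition \ref{prop:super}. As $T$ is arbitrary, $Y_t=Y'_t$ for a.e.\ $t$, and right continuity makes the two processes indistinguishable.

The field $Y(t,x)$ agrees a.e.\ with the predictable functional $\limsup_nP_{1/n}Y_{t-}(x)$ of the path. Thus Definition \ref{def:sol} is a condition on the joint law of $(Y,N)$. Weak solutions exist by \cite[Theorem 1.5]{myt02}. The Yamada--Watanabe theorem, in the general form of \cite[Theorem 1.5]{kurtz14}, states that weak existence and pathwise uniqueness imply strong existence and uniqueness of the joint law. This proves (a), and also (b) when $\beta\ge\beta_*$.

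(b) It remains to consider $\frac1\alpha\le\beta<\beta_*$, so that $1\le p<\alpha$. Laplace functionals determine laws on $M_F$. By Proposition \ref{prop:duality}, the law of $Y_T$ is therefore determined by that of $Y_0$ whenever the initial mass is bounded.

We pass to finite dimensional distributions as in \cite[Theorem 4.4.2]{ek86}. Suppose that $(Y_{t_1},\dots,Y_{t_n})$ has the same law for two solutions, where $t_1<\dots<t_n$. Let $\Xi$ be a bounded non-negative function of this vector, with $\E\Xi>0$, that vanishes when $\la Y_{t_n},1\ra>M$. Under $\Xi\,d\pr/\E\Xi$, the process $Y_{t_n+\cdot}$ is a solution for the shifted noise and filtration. Its initial mass is at most $M$, and its initial law is the same for the two solutions. Hence $\E[\Xi e^{-\la Y_{t_{n+1}},\psi\ra}]$ is the same for both, for any $t_{n+1}>t_n$. Letting $M\to\infty$ and using induction on $n$ completes the proof.
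\end{proof}

\section{Proofs of Key Propositions}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
We first remove the small jumps. Let $\lambda=\ell^{-2}$, and give $\mc X_\ell$ the equivalent norm $\|e^{-\lambda t}\,\cdot\,\|_{\ell,q}$. Since $e^{-\lambda t}S_J(aU)=S_J^\lambda(ae^{-\lambda s}U)$, estimate \eqref{eq:cell1} shows that $U\mapsto S_J(aU)$ has norm at most $\frac12$, for every $J$. Also $If\in\mc X_\ell$ by \eqref{eq:cell2}. So for $J=(\eps,\infty)$ there is a unique $R^\eps\in\mc X_\ell$ with
\[
R^\eps=If+S_J(aR^\eps).
\]
We have $R-R^\eps=S_J(a(R-R^\eps))+S_{(0,\eps]}(aR)$. By \eqref{eq:cell3}, $R^\eps\to R$ in $\mc X_\ell$ as $\eps\downarrow0$. It therefore suffices to bound $[R^\eps]$.

Let $b_\eps=\int_Jz\,m_0(dz)<\infty$ and $\mu=b_\eps\bar a$. By \eqref{eq:resolvent},
\[
R^\eps=I^\mu(f+\mu R^\eps)+S_J^\mu(aR^\eps).
\]
Since $[R^\eps]<\infty$, we may separate the jumps from their compensator. For a.e.\ $(\omega,t,x)$,
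\[
R^\eps(t,x)=I^\mu\big(f+(\mu-b_\eps a)R^\eps\big)(t,x)+\int_0^t\!\!\int\!\!\int_Je^{-\mu(t-s)}G_{t-s}(x-y)\,(aR^\eps)(s,y)\,z\,N(ds,dy,dz),
\]
and both integrals converge absolutely. The coefficients $\mu-b_\eps a$ and $az$ are non-negative. Take absolute values inside the integrals and then take expectations. The two terms containing $b_\eps a|R^\eps|$ cancel, so $U=\E|R^\eps|$ satisfies
\[
U\le I^\mu\E|f|+\mu I^\mu U .
\]
The operator $(I^\mu)^{n+1}$ has kernel $e^{-\mu t}\frac{t^n}{n!}G_t(x)$. Hence $[(\mu I^\mu)^nU]\to0$ and $\sum_{n\ge0}\mu^n(I^\mu)^{n+1}=I$. Iterating the inequality gives $[R^\eps]\le[I\,\E|f|]\le C[f]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:holder}]
Let $\tau=\inf\{t:\int_0^t\!\int|H|^\alpha\ge k\}$. Replace $H$ by $H\ind_{\{t\le\tau\}}$ and $D$ by $S(H\ind_{\{t\le\tau\}})$. This changes nothing up to time $\tau$, and the hypotheses still hold after $\tau$ because $H$ now vanishes there. Since $k$ is arbitrary, we may assume that $\|H\|_\alpha$ is bounded. Then $D\in\mc X_\ell$ for every $\ell$, by Proposition \ref{prop:cell}.

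For $\eta\in(0,1]$, write $H=aD+F$ with
\[
a=\frac HD\,\ind_{\{|D|>\eta\}},\qquad F=H\,\ind_{\{|D|\le\eta\}} .
\]
Since $1-\beta_*=\kappa/2$, the hypotheses give
\[
0\le a\le\bar a:=2c_1\eta^{-\kappa/2},\qquad|F|\le2c_1\eta^{\beta_*}\ind_{\{0<|D|\le\eta\}} .
\]
Define $\ell$ by $C_0\bar a\ell^\kappa=\frac12$, that is, $\ell^2=(4C_0c_1)^{-2/\kappa}\eta$. Take $\eta$ so small that $\ell\le1$, and put
\[
\lambda=\ell^{-2},\qquad e(\eta)=\big[\ind_{\{0<|D|\le\eta\}}\big].
\]
By dominated convergence, $e(\eta)\to0$ as $\eta\downarrow0$. The constants $C$ below do not depend on $\eta$.

By \eqref{eq:cell1}, the damped equation
\[
W=S^\lambda(aW+F)
\]
has a unique solution $W\in\mc X_\ell$, and $\|W\|_{\ell,q}\le2C_0\ell^\kappa\|F\|_{\ell,\alpha}$. With \eqref{eq:indicator} this gives
\begin{equation}\label{eq:W}
[W]\le C\eta^{\kappa/2+\beta_*}e(\eta)^{1/\alpha}=C\eta\,e(\eta)^{1/\alpha}.
\end{equation}
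By \eqref{eq:resolvent}, $W=S(aW+F)-\lambda IW$. Subtracting this from $D=S(aD+F)$ removes $F$: the field $R=D-W\in\mc X_\ell$ solves
\[
R=I(\lambda W)+S(aR).
\]
Proposition \ref{prop:linear} gives $[R]\le C\lambda[W]$. Since $\lambda\eta$ is a constant, \eqref{eq:W} yields
\[
[D]\le C(1+\lambda)[W]\le Ce(\eta)^{1/\alpha}.
\]
Letting $\eta\downarrow0$ shows that $[D]=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:super}]
Now $\alpha<p<1+\frac2d$. Let $\tau=\inf\{t:\int_0^t\!\int(Y\vee Y')^p\ge k\}$, and put
\[
D=(Y-Y')\ind_{\{t\le\tau\}},\qquad H=\big(Y^\beta-(Y')^\beta\big)\ind_{\{t\le\tau\}} .
\]
Then $\|D\|_p^p\le k$, and $|D|\le|SH|$ a.e.\ by Proposition \ref{prop:mild}. We have $|H|\le\beta(Y\vee Y')^{\beta-1}|D|$ and $\frac1\alpha=\frac{\beta-1}p+\frac1p$. H\"older's inequality therefore gives, on any strip $\Sigma=(t_0,t_0+h]\times\R^d$,
\[
\|H\|_{L^\alpha(\Sigma)}\le\beta k^{(\beta-1)/p}\|D\|_{L^p(\Sigma)} .
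\]
Suppose that $D=0$ up to the deterministic time $t_0$, as is trivially true for $t_0=0$. Then $H$ also vanishes up to $t_0$. Apply Lemma \ref{lem:stable}(a) with $q=p$, $r=1$, $E=\Sigma$ and $\Lambda=\Lambda(h):=\|G\|_{L^p((0,h]\times\R^d)}$. This gives
\[
\E\|D\|_{L^p(\Sigma)}\le C\Lambda(h)\,\beta k^{(\beta-1)/p}\;\E\|D\|_{L^p(\Sigma)} .
\]
Since $\Lambda(h)\to0$ as $h\downarrow0$, there is an $h>0$, independent of $t_0$, for which this forces $D=0$ on $\Sigma$. Finitely many strips cover $(0,T]$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:duality}]
Let $Z$ be the process of Section \ref{sec:prelim}, started from $\psi$ and independent of $Y$. Fix $r\in(p,\alpha)$, $t_0\in(0,T)$ and $k\ge1$, and let
\[
\Upsilon=\inf\{s:A_s\ge k\}\wedge(T-t_0).
\]
We follow the bounded process $s\mapsto u(T-s,Z_s)$ up to time $\Upsilon$. By Proposition \ref{prop:mart} it is absolutely continuous between jumps. Writing $t=T-s$, $\phi=Z_s$ and $h_B=h_B(\phi)$, its derivative is
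\[
\sum_B\Big(\int_B\phi^\alpha\Big)\,\E\Big[e^{-\la Y_t,\phi\ra}\big(b\la Y_t,h_B\ra-\la Y_t^p,h_B\ra\big)\Big].
\]
Here and in the next two displays, $\phi$ is held fixed and the expectation is over $Y$. The jumps are compensated at rate
\[
\sum_B\Big(\int_B\phi^\alpha\Big)\,\E\Big[e^{-\la Y_t,\phi\ra}\int\big(e^{-z\la Y_t,h_B\ra}-1\big)\pi(dz)\Big].
\]
The expected number of jumps up to time $\Upsilon$ is at most $k\,\pi((0,\infty))$, so the compensated sum of jumps has mean zero. By the definition of $g$, the two rates add up to
\[
\sum_B\Big(\int_B\phi^\alpha\Big)\,\E\Big[e^{-\la Y_t,\phi\ra}\big(g(\la Y_t,h_B\ra)-\la Y_t^p,h_B\ra\big)\Big].
\]
For any probability density $h$ on $B$, \eqref{eq:g} gives
\[
\big|g(\la Y_t,h\ra)-\la Y_t^p,h\ra\big|\le b\iint|Y_t(x)-Y_t(x')|\,h(x)h(x')\,dx\,dx'+C\delta^{r-p}\la Y_t^r,h\ra .
\]
For $t\ge t_0$, the right side has expectation at most $C_{t_0}(b\eps^\chi+\delta^{r-p})$ by \eqref{eq:incr}. Since $\sum_B\int_BZ_s^\alpha=\|Z_s\|_\alpha^\alpha$ and $A_\Upsilon\le k$, we conclude that
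\begin{equation}\label{eq:d1}
\big|\E\,u(T-\Upsilon,Z_\Upsilon)-u(T,\psi)\big|\le C_{t_0}\,k\,(b\eps^\chi+\delta^{r-p}).
\end{equation}

Next we remove the stopping. On $\{A_\infty<k\}$ we have $\Upsilon=T-t_0$. Thus \eqref{eq:clock} with $y=k^{-1/p}$ gives
\begin{equation}\label{eq:d2}
\big|\E\,u(T-\Upsilon,Z_\Upsilon)-\E\,u(t_0,Z_{T-t_0})\big|\le\frac{k^{-1/p}\|\psi\|_1}{1-\exp(-kg(k^{-1/p}))} .
\end{equation}
By \eqref{eq:g}, the denominator tends to $1-e^{-1}$ as $\delta\downarrow0$.

It remains to pass from time $t_0$ to time $0$. Put $\Psi=P_{t_0}Z_{T-t_0}$. Independence, Lemma \ref{lem:dual} and \eqref{eq:mom} give
\begin{align}
\big|\E\,u(t_0,Z_{T-t_0})-\E e^{-\la Y_0,\Psi\ra}\big|&\le\int\E\big|Y_{t_0}(x)-P_{t_0}Y_0(x)\big|\;P_{T-t_0}\psi(x)\,dx\notag\\
&\le Ct_0^{\kappa/2}\big(\|\psi\|_1+M\|\psi\|_\infty\big).\label{eq:d3}
\end{align}

Given $n$, choose $t_0$ small, then $k$ large, then $\delta$ small, and finally $\eps$ small, so that the right sides of \eqref{eq:d1}, \eqref{eq:d2} and \eqref{eq:d3} are each below $\frac1n$. This order is possible because $b$ and $g$ do not depend on $\eps$. The constants involve the solution only through $M$, so the corresponding $\Psi_n=\Psi$ works for all solutions at once.
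\end{proof}

\appendix
\section{A Gr\"onwall-type Lemma}\label{app:gronwall}

\begin{lem}\label{lem:gronwall}
Let $\kk(t,x)=t^{-\theta}G_t(x)$. Let $m,f\ge0$ be measurable functions on $(0,T]\times\R^d$, with $m$ integrable. If $m\le f+c\,\kk*m$ a.e., then $m\le f+C\,\kk*f$ a.e., and $\kk*m\le C\,\kk*f$ everywhere. The constant $C$ depends only on $c,\theta,T$.
\end{lem}

\begin{proof}
The semigroup property and the Beta integral give
\[
\kk^{*n}(t,x)=\frac{\Gamma(1-\theta)^n}{\Gamma(n(1-\theta))}\,t^{n(1-\theta)-1}G_t(x).
\]
Hence $\sum_{n\ge1}c^n\kk^{*n}\le C\kk$ on $(0,T]\times\R^d$, and $c^n\kk^{*n}*m\to0$ in $L^1$. Iterating the hypothesis proves the first claim. The second follows by convolving with $\kk$, since $\kk*\kk\le C\kk$.
\end{proof}

\section{Proof of Lemma \ref{lem:stable}}\label{app:stable}

We may take $\Lambda=1$, and we write $\|X\|$ for the norm in $L^q(\nu)$. By localization we may first assume that $\|H\|_\alpha\le\varrho$ for a constant $\varrho$. Then $\iint|K(\cdot\,;e)|^q|H|^\alpha$ has finite expectation for a.e.\ $e$. H\"older's inequality with respect to $|H|^\alpha\,ds\,dy$ gives $K(\cdot\,;e)H\in L^\alpha$ a.s., so $X(e)$ is defined.

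Split $X=X'+X''$, where $X'$ collects the jumps with $z|H|\le\varrho$ and $X''$ the others, each with its compensator. The scaling of $m_0$ gives, for $h\ge0$ and $\gamma>\alpha$,
\begin{equation}\label{eq:scaling}
\int_{zh>\varrho}zh\,m_0(dz)=C\varrho^{1-\alpha}h^\alpha,\qquad\int_{zh\le\varrho}(zh)^\gamma\,m_0(dz)=C\varrho^{\gamma-\alpha}h^\alpha .
\end{equation}
By Minkowski's inequality, $\E\|X''\|\le C\varrho^{1-\alpha}\E\|H\|_\alpha^\alpha$.

For $q\le2$, the Burkholder--Davis--Gundy inequality and the subadditivity of $x\mapsto x^{q/2}$ give
\begin{equation}\label{eq:bdg}
\E\Big|\int\varphi\,d\tilde N\Big|^q\le C\,\E\int|\varphi|^q\,ds\,dy\,m_0(dz)
\end{equation}
for predictable $\varphi$. Applying this for each $e$ and integrating in $e$ gives
\begin{equation}\label{eq:small}
\E\|X'\|^q\le C\varrho^{q-\alpha}\,\E\|H\|_\alpha^\alpha .
\end{equation}
For $q>2$, Kunita's inequality \cite[Theorem 4.4.23]{app09} says that \eqref{eq:bdg} holds after adding the term $C\,\E(\int\varphi^2\,ds\,dy\,m_0(dz))^{q/2}$ on the right. Integrate this term in $e$, and use \eqref{eq:scaling} and Minkowski's inequality in $L^{q/2}(\nu)$. The result is at most
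\[
C\,\E\big(\varrho^{2-\alpha}\|H\|_\alpha^\alpha\big)^{q/2}\le C\varrho^{q-\alpha}\,\E\|H\|_\alpha^\alpha,
\]
because $\|H\|_\alpha\le\varrho$. So \eqref{eq:small} holds for all $q>\alpha$. Markov's inequality now gives $\pr(\|X\|>\varrho)\le C\varrho^{-\alpha}\E\|H\|_\alpha^\alpha$.

For general $H$, stop when the continuous process $t\mapsto\|H\ind_{(0,t]}\|_\alpha$ reaches $\varrho$. The stopped integral equals $X$ on $\{\|H\|_\alpha<\varrho\}$. Therefore
\[
\pr(\|X\|>\varrho)\le\pr(\|H\|_\alpha\ge\varrho)+C\varrho^{-\alpha}\,\E(\|H\|_\alpha\wedge\varrho)^\alpha\le C\,\E\big(1\wedge\varrho^{-1}\|H\|_\alpha\big)^\alpha .
\]
Integrating against $r\varrho^{r-1}d\varrho$, with $r<\alpha$, proves (a).

For (b), \eqref{eq:bdg} gives $\E\|X\|^q\le C\eps^{q-\alpha}\E\|H\|_q^q$. Assuming, as we may, that $\|H\|_q<\infty$ a.s., stop when $\eps^{1-\alpha/q}\|H\ind_{(0,t]}\|_q$ reaches $\varrho$. As above,
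\[
\pr(\|X\|>\varrho)\le C\,\E\big(1\wedge\varrho^{-1}\eps^{1-\alpha/q}\|H\|_q\big)^q ,
\]
and integration in $\varrho$ finishes the proof.\qed

\end{document}
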